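\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts,fullpage}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\A{\mathscr{A}}
\def\Q{\mathscr{Q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Power series with $\pm 1$ coefficients:\\
prescribed error profiles and the fairest duel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"unt\"urk proved that a power series $f$ with coefficients in $[-\mu,\mu]$,
$\mu<1$, can be approximated by a power series $Q$ with coefficients $\pm1$ at
the rate $e^{-C/|1-z|}$ as $z\to1$ non-tangentially. We show that the error can
be given a prescribed profile on the whole disc:
$|f(z)-Q(z)|\leq C|H(z)|/(1-|z|)$ is attainable for every $H$ with real
square-summable coefficients and $H(0)=1$ whose logarithmic Mahler measure is
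below an explicit threshold. The threshold is optimal up to an absolute factor
for all $\mu$. For $f\equiv0$ we determine the best exponent at $z=1$ exactly.
This solves Konyagin's fair duel problem: the exponent is $\pi^2/4$, and only
the sequences $\pm(-1)^{\lfloor\sqrt n\rfloor}$ attain it.
\end{abstract}

\section{Introduction}

Konyagin's fair duel problem, reported in \cite{G}, concerns two equally poor
marksmen who fire in an order given by a $\pm1$ sequence $q=(q_n)_{n\geq0}$
until one of them is hit. If the shots succeed independently with probability
$\epsilon$, the two chances of survival differ by the bias
$$B_q(\epsilon)=\epsilon\sum_{n=0}^\infty q_n(1-\epsilon)^n .$$
One wants a single $q$ for which the bias decays fastest as $\epsilon\to0$. The
Thue-Morse sequence, at which greedy players arrive \cite{CD}, has bias
$\exp(-\Theta(\log^2\epsilon))$. G\"unt\"urk \cite{G} found an ordering with
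bias $O(e^{-\pi^2/(24\epsilon)})$, and we know of no later improvement.

His ordering comes from an approximation theorem. Write $\A_\mu$ for the set of
power series with coefficients in $[-\mu,\mu]$, and $\Q$ for the set of those
with coefficients $\pm1$. The theorem states that for $0\leq\mu<1\leq M$ there
are $C_1,C_2>0$ such that each $f\in\A_\mu$ admits $Q\in\Q$ with
\begin{equation}\label{old}
|f(z)-Q(z)|<C_1e^{-C_2/|1-z|}\quad\mbox{on}\quad
\mathscr{R}_M:=\{z\in\D:|1-z|\leq M(1-|z|)\},
\end{equation}
where $\D$ is the open unit disc. An inequality of Borwein, Erd\'elyi and K\'os
\cite{BEK} shows that $C_2$ cannot be arbitrarily large. The proof of
(\ref{old}) uses a greedy sigma-delta recursion to obtain $f-Q=HV$, where $V$
has bounded coefficients and $H(z)=1+\sum_{k\geq1}h_kz^k$ is a suitable
function. The recursion requires $\sum|h_k|\leq2-\mu$.

In this paper we identify the fairest ordering, and we prove the approximation
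theorem without any $\ell^1$ condition on $H$. Put
$$\|H\|_2^2:=1+\sum_{k\geq1}h_k^2,\qquad
m(H):=\frac1{2\pi}\int_{-\pi}^{\pi}\log|H(e^{i\theta})|\,d\theta,$$
so that $0\leq m(H)\leq\log\|H\|_2$, and let
$$\kappa(\mu):=\max\left\{\log(2-\mu)-\frac{1-\mu}{2-\mu},\
\frac{1-\mu}{150}\right\}.$$

\begin{theorem}\label{main}
Let $0\leq\mu<1$. Suppose that $H$ has real square-summable coefficients,
$H(0)=1$, and $m(H)<\kappa(\mu)$. Then there is a constant $C$ such that for
every $f\in\A_\mu$ there are $Q\in\Q$ and $V\in\A_C$ with $f-Q=HV$. In
particular,
\begin{equation}\label{new}
|f(z)-Q(z)|\leq\frac{C\,|H(z)|}{1-|z|}\qquad\mbox{for all } z\in\D .
\end{equation}
If $\log\|H\|_2\leq\alpha<\kappa(\mu)$, then $C$ depends only on $\mu$ and
$\alpha$.
\end{theorem}

The estimate (\ref{old}) is the special case
$$H(z)=E_c(z):=\exp\left(-\frac{cz}{1-z}\right),\qquad m(E_c)=\frac c2 .$$
More generally, let $u$ be \emph{any} positive harmonic function on $\D$, and
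let $U$ be analytic with $\Re U(z)=u(z)+u(\bar z)$ and $U(0)=2u(0)$. If
$0<2cu(0)<\kappa(\mu)$, the choice $H=e^{c(U(0)-U)}$ gives
$$|f(z)-Q(z)|\leq\frac{C'e^{-cu(z)}}{1-|z|},\qquad z\in\D .$$
Taking for $u$ a convergent sum of Poisson kernels, we get one $Q$ that
approaches $f$ non-tangentially at an exponential rate at every point of a given
countable subset of the circle, for example at all roots of unity. No $H$ with
summable coefficients vanishes on such a dense set. Theorem \ref{main} also
gives exact interpolation, since $Q=f$ at the zeros of $H$. This answers a
question of Hare and Sidorov on self-affine sets (Section \ref{affine}).

We turn to optimality, beginning with the duel. The best rule is to take turns
of $1,3,5,7,\dots$ shots.

\begin{theorem}\label{duel}
Let $q^*_n:=(-1)^{\lfloor\sqrt n\rfloor}$. Then
$$B_{q^*}(\epsilon)\sim2e^{\pi^2/8}\sqrt{\pi/\epsilon}\;e^{-\pi^2/(4\epsilon)}
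\qquad(\epsilon\to0).$$
Every other real sequence $q$ with $q_0=1$ and $|q_n|\leq1$ satisfies
$\limsup_{\epsilon\to0}\epsilon\log|B_q(\epsilon)|>-\pi^2/4$.
\end{theorem}

For general $\mu$, define
$$\gamma(F):=\liminf_{x\to1^-}\,(1-x)\log\frac1{|F(x)|},\qquad
c(\mu):=\inf_{f\in\A_\mu}\,\sup_{Q\in\Q}\,\gamma(f-Q).$$

\begin{theorem}\label{sharp}
{\rm(a)} For $0\leq\mu<1\leq M$, the supremum of the constants $C_2$ that are
admissible in {\rm(\ref{old})} is $c(\mu)/M$.

{\rm(b)} We have $c(0)=\pi^2/4$. There is an absolute constant $A$ such that
$$2\kappa(\mu)\leq c(\mu)\leq\min\{2\log2,\ A(1-\mu)\},\qquad 0<\mu<1 .$$

{\rm(c)} If $\mu>0$, the factorization asserted in Theorem \ref{main} fails for
every real square-summable $H$ with $H(0)=1$ and $m(H)>\log2$.
\end{theorem}

By (b), the threshold $\kappa(\mu)$ cannot be increased by more than an absolute
factor for any $\mu$, even for the functions $E_c$. We also see that the optimal
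exponent jumps at $\mu=0$. We do not find the exact threshold, nor the exact
value of $c(\mu)$ for $\mu>0$; see Section \ref{open}.

\section{Proof of Theorem \ref{main}}

By Szeg\H{o}'s theorem, $e^{m(H)}$ is the infimum of $\|PH\|_2$ over polynomials
$P$ with $P(0)=1$. Real polynomials suffice, because $|H(e^{i\theta})|$ is even.
If $f-Q=(PH)V$ and $V$ has bounded coefficients, then so does $PV$. We may
therefore assume that
$$\log\|H\|_2\leq\alpha<\kappa(\mu).$$
Identify real power series modulo $z^N$ with $\R^N$, with basis
$e_0,\dots,e_{N-1}$. Let $H_N$ be the matrix of multiplication by $H$. It is
lower triangular and Toeplitz, with unit diagonal. Put $I=[-1,1]$. By a diagonal
argument it is enough to find $C=C(\mu,\alpha)$ such that
\begin{equation}\label{goal}
\mu I^N\subset\{\pm1\}^N+CH_NI^N\qquad\mbox{for all }N .
\end{equation}

Our tool is a family of operations that discard or shorten the short chords of a
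convex set and lengthen the long ones. They are modelled on Banaszczyk's
transform \cite{Ban}, which also underlies the proof of the Koml\'os conjecture
by Guo, Fang and Lu \cite{GFL}. We let the operation depend on a parameter $t$,
choose $t$ at each step so as to keep the volume large, and then use translation
invariance to average the choices.

\begin{lemma}\label{key}
Let $\varphi:[0,\infty)^2\to[-\infty,\infty)$ be concave, upper semicontinuous
and nonincreasing in its second variable, with
$\varphi(\ell,t)\leq\ell+3-\beta t$ for some $\beta>0$. Let $S\subset\R$. Assume
the following.
\begin{itemize}
\item[\rm(i)] There are a probability measure $p$ on $[0,\infty)$ and numbers
$\Lambda>0$, $\rho>e^\alpha$ such that
$$\int\varphi(\ell,t)_+\,e^{\Lambda(t-1)}\,dp(t)\geq\rho\,\ell
\qquad\mbox{for all }\ell\geq0 .$$
\item[\rm(ii)] If $a\in S$, $\ell\geq0$ and $|s|\leq\varphi(\ell,1)$, then
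$|s+a-q|\leq\ell$ for some $q\in\{\pm1\}$.
\end{itemize}
Then $S^N\subset\{\pm1\}^N+CH_NI^N$ for all $N$, provided that
$\rho_1:=(e^{\alpha/2}+\sqrt{3/C})^2<\rho$.
\end{lemma}

\begin{proof}
For a compact, convex, origin-symmetric set $K\subset\R^N$, possibly empty, let
$$T_n^tK:=\{x+se_n:\ x\pm\ell e_n\in K\mbox{ and }|s|\leq\varphi(\ell,t)
\mbox{ for some }\ell\geq0\}.$$
This set is again compact, convex and symmetric. It increases with $K$,
decreases with $t$, and lies in $K+[-3e_n,3e_n]$. For $0<\lambda<1$, concavity
of $\varphi$ gives
\begin{equation}\label{concave}
\lambda T_n^tK+(1-\lambda)T_n^{t'}K'\subset
T_n^{\lambda t+(1-\lambda)t'}\big(\lambda K+(1-\lambda)K'\big).
\end{equation}
Call $\mathbf t=(t_0,\dots,t_{N-1})\in[0,\infty)^N$ \emph{feasible} if
$$K(\mathbf t):=T_0^{t_0}T_1^{t_1}\cdots T_{N-1}^{t_{N-1}}(CH_NI^N)$$
is nonempty, or equivalently contains $0$. By (\ref{concave}), the feasible
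vectors of length $N$ form a convex set. Decreasing an entry preserves
feasibility.

Deleting the last entry also preserves feasibility. Indeed, the projection $\Pi$
that forgets the last coordinate satisfies $\Pi T_{N-1}^tK\subset\Pi K$ and
$\Pi T_n^tK\subset T_n^t\Pi K$ for $n<N-1$, and it maps $H_NI^N$ onto
$H_{N-1}I^{N-1}$. The first entry may be deleted as well. For this, note that
$T_1^{t_1}\cdots T_{N-1}^{t_{N-1}}(CH_NI^N)$ contains $0$, that intersection
with the hyperplane $\{x_0=0\}$ commutes with $T_n^t$ for $n\geq1$, and that
this hyperplane meets $H_NI^N$ in $\{0\}\times H_{N-1}I^{N-1}$. Thus every block
of consecutive entries of a feasible vector is feasible. Blocks of length one
show that all entries are at most $t_{\max}:=(C+3)/\beta$.

Next we construct long feasible vectors with large mean. A line parallel to
$e_n$ that meets $K$ in a segment of length $2\ell$ meets $T_n^tK$ in a set of
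length at least $2\varphi(\ell,t)_+$. By (i) and Fubini's theorem, there is
therefore a $t$ with
$$\vol(T_n^tK)\geq\rho\,e^{-\Lambda(t-1)}\vol(K).$$
In dimension $L$, choose $t_{L-1},\dots,t_0$ successively in this way. Then
$$(2C)^L\rho^Le^{-\Lambda\sum(t_n-1)}\leq\vol K(\mathbf t)
\leq\vol(CH_LI^L+3I^L).$$
The last set is a zonotope. Its volume is $2^L$ times the sum of the absolute
values of the maximal minors of the matrix $[\,CH_L\mid3\,\mathrm{Id}\,]$. By
Hadamard's inequality this is at most
$$2^L\sum_{k=0}^L\binom Lk^2\,3^k(Ce^\alpha)^{L-k}
\leq2^L\big(\sqrt3+\sqrt{Ce^\alpha}\big)^{2L}=(2C)^L\rho_1^L .$$
So $\mathbf t$ is feasible and $\sum t_n\geq(1+\eta)L$, where
$\eta:=\Lambda^{-1}\log(\rho/\rho_1)>0$.

Fix $N$ and average the $L-N+1$ blocks of length $N$ of this vector. The average
is feasible, and each of its entries is at least $1+\eta-Nt_{\max}/L$. Taking
$L$ large, we conclude that $0\in K(1,\dots,1)$.

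Finally let $a\in S^N$. By (ii) and convexity, if $y\in T_n^1K$, then
$y+(a_n-q_n)e_n\in K$ for some sign $q_n$. Start from $y=0$ and apply this for
$n=0,1,\dots,N-1$. The result is $a-q\in CH_NI^N$.
\end{proof}

We can now treat the first term in the definition of $\kappa(\mu)$. Put
$b=2-\mu$ and $S=[-\mu,\mu]$, and let
$$\varphi(\ell,t)=\ell-t+b\quad(t\leq\ell),\qquad
\varphi(\ell,t)=-\infty\quad(t>\ell).$$
If $a\in S$ and $|s|\leq\varphi(\ell,1)$, then $\ell\geq1$ and
$|s+a|\leq\ell+1$. Hence (ii) holds with $q$ a sign nearest to $s+a$. Since
$$\int_0^\ell(\ell-t+b)e^{-t/b}\,dt=b\ell,$$
condition (i) holds with $dp=e^{-t}dt$, $\Lambda=1-1/b$ and $\rho=be^{-\Lambda}$,
as long as $\alpha<\log\rho$. This proves (\ref{goal}) when
$\alpha<\log(2-\mu)-\frac{1-\mu}{2-\mu}$.

That bound is of order $(1-\mu)^2$ as $\mu\to1$. To reach the correct order
$1-\mu$, we first move all coefficients close to $\pm\mu$, and then use a
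$\varphi$ that spares short chords. The first step needs the following result of
Guo, Fang and Lu \cite{GFL}. We include a proof, which combines their
rearrangement with the induction of Karingula and Lovett \cite{KL}.

\begin{lemma}\label{balance}
Let $R$ be a probability density on $\R^d$ with barycenter $x_0$ that vanishes
outside a compact convex set $Z$. Suppose that $u_1,\dots,u_k\in\R^d$ satisfy
$\|R(\cdot+tu_j)-R\|_1\leq|t|/3$ for all real $t$. Then
$x_0+\sum\varepsilon_ju_j\in Z$ for some signs $\varepsilon_j$.
\end{lemma}

\begin{proof}
We use induction on $k$, in all dimensions at once. The case $k=0$ is clear. Let
$R^*(x,\cdot)$ be the decreasing rearrangement on $[0,6]$ of the function
$s\mapsto\frac16R(x+su_k)$, $|s|\leq3$. Then $R^*$ is a probability density on
$\R^{d+1}$. It vanishes outside the compact convex set $Z^*$ of those $(x,y)$
with $y\geq0$ for which $\{s\in[-3,3]:x+su_k\in Z\}$ contains a closed interval
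of length $y$. Rearrangement does not increase $L^1$ distances, so $R^*$
satisfies the hypothesis for the vectors $(u_j,0)$, $j<k$. Its barycenter is
$(x_0,y_0)$, where by the layer-cake formula
\begin{align*}
y_0&=\frac1{12}\int_{-3}^3\!\int_{-3}^3\!\int
\min\{R(x+su_k),R(x+s'u_k)\}\,dx\,ds\,ds'\\
&\geq\frac1{12}\int_{-3}^3\!\int_{-3}^3\Big(1-\frac{|s-s'|}6\Big)\,ds\,ds'=2 .
\end{align*}
By induction, $(x_0+\sum_{j<k}\varepsilon_ju_j,\,y_0)\in Z^*$ for some signs. A
closed subinterval of $[-3,3]$ of length at least $2$ contains $1$ or $-1$, and
we take this point as $\varepsilon_k$.
\end{proof}

The point of the next lemma is that the error is of order $\omega$ rather than
$\sqrt\omega$. The density in its proof is a zonotope analogue of the
cosine-squared density on the cube used in \cite{SV,GFL}.

\begin{lemma}\label{zonotope}
If $\omega>0$ and $\sum_{k\geq1}h_k^2\leq\omega$, then
$I^N\subset\{\pm1\}^N+33\,(\omega I^N+H_NI^N)$.
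\end{lemma}

\begin{proof}
For $j\geq2$, let $\psi=\psi_j$ be the solution of
$$\psi''=\min\{2+\tfrac12(\psi')^2,\ j\},\qquad\psi(0)=\psi'(0)=0 .$$
It is even, and $2\leq\psi''\leq j$. As $j\to\infty$, $\psi_j(r)$ increases to
$-2\log\cos r$ for $|r|<\pi/2$, and to $+\infty$ for all other $r$. Define
$$\Psi(x):=\min\Big\{\omega\sum_n\psi(r_n)+\sum_n\psi(v_n):\
\omega r+H_Nv=x\Big\}.$$
The minimizer $(r,v)$ is unique, and is a $C^1$ function of $x$ by the implicit
function theorem. If $u=\omega\xi+H_N\nu$, then $\Psi(x+tu)$ is at most the
value of the objective at $(r+t\xi,v+t\nu)$, with equality at $t=0$. Comparing
first derivatives gives
$$\partial_{e_n}\Psi=\psi'(r_n),\qquad\partial_{H_Ne_n}\Psi=\psi'(v_n).$$
In particular $\Psi$ is $C^2$, and comparing second derivatives gives
\begin{equation}\label{hess}
\partial_u^2\Psi\leq\omega\sum_n\psi''(r_n)\xi_n^2+\sum_n\psi''(v_n)\nu_n^2 .
\end{equation}

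Let $R_j$ be the probability density proportional to $e^{-\Psi}$, and let
$\mathbb E$ denote its expectation. The function $\Psi$ is convex, has bounded
Hessian and grows quadratically. Integration by parts therefore yields
$\mathbb E(\partial_u\Psi)^2=\mathbb E\,\partial_u^2\Psi<\infty$. For
$u=H_Ne_n$, (\ref{hess}) now gives
$$\mathbb E\,\psi'(v_n)^2\leq\mathbb E\,\psi''(v_n)
\leq2+\tfrac12\mathbb E\,\psi'(v_n)^2,$$
and so $\mathbb E\,\psi''(v_n)\leq4$. For $u=e_n$ take $\nu=e_n$ and
$\xi=(e_n-H_Ne_n)/\omega$, so that $\omega\sum\xi_k^2\leq1$. With
$J:=\max_n\mathbb E\,\psi'(r_n)^2$ we obtain $J\leq(2+J/2)+4$, that is,
$J\leq12$. By the Cauchy-Schwarz inequality,
$\|\partial_{e_n}R_j\|_1\leq\sqrt{12}$.

As $j\to\infty$, the functions $\Psi$ increase, stay bounded near $0$, and tend
to $+\infty$ outside
$$Z:=\tfrac\pi2(\omega I^N+H_NI^N).$$
So $R_j$ converges in $L^1$ to an even density $R$ that vanishes outside $Z$ and
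satisfies $\|R(\cdot+te_n)-R\|_1\leq\sqrt{12}\,|t|$. By Lemma \ref{balance},
every subset of $\{e_0,\dots,e_{N-1}\}$ has a signed sum in $6\sqrt3\,Z$.

We finish with the rounding argument of Lov\'asz, Spencer and Vesztergombi
\cite{LSV}. Let $a\in I^N$ have coordinates in $2^{-k}\mathbb Z$. For
$i=k,\dots,1$, move the coordinates that are odd multiples of $2^{-i}$ by
$\pm2^{-i}$, using the signs just found. Then move the zero coordinates by
$\pm1$ in the same way. We arrive at a point of $\{\pm1\}^N$, and the total
displacement lies in $12\sqrt3\,Z$. By compactness the same holds for every
$a\in I^N$. It remains to note that $6\sqrt3\,\pi<33$.
\end{proof}

Now put $\delta=1-\mu$ and suppose that $\alpha<\delta/150$. Then
$\sum h_k^2\leq e^{\delta/75}-1\leq\delta/66$. Lemma \ref{zonotope}, multiplied
by $\mu$, gives
\begin{equation}\label{stage}
\mu I^N\subset S^N+33H_NI^N,\qquad
S:=\{a:\ \tfrac12\delta\leq1-|a|\leq\tfrac32\delta\}.
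\end{equation}
We apply Lemma \ref{key} to this $S$, with
$$\varphi(\ell,t)=\ell+\delta\min\{\ell,3\}-\tfrac52\delta t .$$
To check (ii), let $a\in S$ and $|s|\leq\varphi(\ell,1)$. If $\ell<1$, then
$|s|\leq\ell-\frac32\delta$, and a sign nearest to $a$ works. If $\ell\geq1$,
then $|s|\leq\ell+\frac12\delta$, so $|s+a|\leq\ell+1$, and a sign nearest to
$s+a$ works.

To check (i), put $t_1=6(1+\delta)/(5\delta)$ and $\Lambda=1/(6t_1)$. Then
$\varphi(\ell,t_1)_+=(\ell-3)_+$, so that
$$\varphi(\ell,0)+\delta\,\varphi(\ell,t_1)_+=(1+\delta)\ell .$$
Let $p$ have atoms at $0$ and $t_1$ with masses proportional to $1$ and
$\delta e^{-1/6}$. The integral in (i) equals $\rho\ell$ with
$\rho=e^{-\Lambda}(1+\delta)/(1+\delta e^{-1/6})$. Using $\log x\geq1-1/x$ and
$1-e^{-1/6}\geq\frac{11}{72}$, we find
$$\log\rho\geq\frac{\delta}{1+\delta}\Big(\frac{11}{72}-\frac5{36}\Big)
\geq\frac\delta{144}>\alpha .$$
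Lemma \ref{key} and (\ref{stage}) give (\ref{goal}), and Theorem \ref{main} is
proved. \hfill$\Box$

\section{Proofs of Theorems \ref{duel} and \ref{sharp}}

We use the Phragm\'en-Lindel\"of principle in the following form. Suppose that
$G$ is analytic and $|G|\leq B$ on $\Re w\geq1$, and let $c>0$ and
$|\theta|<\pi/2$. Then
\begin{equation}\label{PL}
\limsup_{r\to\infty}\frac{\log|G(1+re^{i\theta})|}{r}\leq-c\cos\theta
\quad\Longrightarrow\quad|G(w)|\leq Be^{-c(\Re w-1)}\quad(\Re w\geq1).
\end{equation}
To see this, apply the principle to $G(w)e^{c'(w-1)}$, $c'<c$, in the two
sectors into which the ray divides the half-plane. This function is then bounded
in the half-plane, and hence bounded by $B$.

Decay at $z=1$ can be converted into linear relations among the coefficients.

\begin{lemma}\label{orth}
Let $F=\sum F_nz^n$ have bounded coefficients and $\gamma(F)\geq\tau^2/4$, where
$\tau>0$. Let $\Phi$ be an even entire function of exponential type at most
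$\tau$ with $\Phi(r)=O(|r|^{-3})$ on the real line. Then
$\sum_{n\geq0}F_n\Phi(\sqrt n)=0$.
\end{lemma}

\begin{proof}
With constants $b_0,b_1$ to be chosen, consider the continuous even function
$$W(\xi):=b_0+b_1\xi^2+\frac{F_0\,\xi^4}{24}
+\sum_{n\geq1}\frac{F_n}{n^2}\cos(\xi\sqrt n)$$
and its Gaussian averages
$$Y(t):=\frac1{\sqrt{4\pi t}}\int_\R W(\xi)e^{-\xi^2/(4t)}d\xi
=b_0+2b_1t+\frac{F_0t^2}2+\sum_{n\geq1}\frac{F_n}{n^2}e^{-nt}.$$
For each $0<c<\tau^2/4$ we have $Y''(t)=F(e^{-t})=O(e^{-c/t})$ as $t\to0$.
Choose $b_0,b_1$ so that $Y(0+)=Y'(0+)=0$. Then $Y(t)=O(e^{-c/t})$ too. The
Laplace transform
$$G(w):=\int_0^\infty W(2\sqrt y)\,y^{-1/2}e^{-wy}\,dy$$
is bounded on $\Re w\geq1$ and equals $\sqrt{\pi/w}\,Y(1/w)$ for real $w$. By
(\ref{PL}), $G(w)e^{\tau^2w/4}$ is bounded on this half-plane. By the
Paley-Wiener theorem the integrand vanishes for $y<\tau^2/4$. Thus $W=0$ on
$(-\tau,\tau)$.

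Integrating $W$ against the fourth derivative of an even
$g\in C_c^\infty(-\tau,\tau)$, we get $\sum F_n\widehat g(\sqrt n)=0$, where
$\widehat g(r)=\int g(\xi)e^{-i\xi r}d\xi$. Fix an even
$\chi\in C_c^\infty(-\tau,\tau)$ of integral one. For $0<\eta<1/2$, the function
$\Phi((1-\eta)r)\,\widehat\chi(\eta r)$ is such a $\widehat g$, again by the
Paley-Wiener theorem. Let $\eta\to0$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duel}]
The sequence $q^*$ changes sign exactly at the positive squares, so
$$(1-z)\sum_{n\geq0}q_n^*z^n=\sum_{k\in\mathbb Z}(-1)^kz^{k^2}.$$
(The same theta function enters \cite{G} through the derivative of $H$.) With
$1-\epsilon=e^{-t}$, Poisson summation gives
$$B_{q^*}(\epsilon)=\sqrt{\pi/t}\,\sum_{k\in\mathbb Z}e^{-\pi^2(k-1/2)^2/t}.$$
The asymptotic formula follows, since $1/t=1/\epsilon-1/2+O(\epsilon)$.

For the second assertion we use a test function whose signs match those of
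$q^*$, as in Markov's classical $L^1$ extremal problems. Suppose that $q_0=1$,
$|q_n|\leq1$ and $\gamma(\sum q_nz^n)\geq\pi^2/4$. We must show that
$F_n:=q_n-q_n^*$ vanishes for all $n$. We have $F_0=0$, $q_n^*F_n\leq0$ and
$\gamma(F)\geq\pi^2/4$. Lemma \ref{orth} applies with $\tau=\pi$ to each of the
functions
$$\Phi_k(r):=\frac{\sin\pi r}{r\,(k^2-r^2)},\qquad k=1,2,\dots .$$
Now $\Phi_1(1)>0$, and $\Phi_1$ has the sign $(-1)^{j+1}$ on $(j,j+1)$ for
$j\geq1$. Hence $q_n^*\Phi_1(\sqrt n)\leq0$ for all $n\geq1$, and the inequality
is strict when $n$ is not a square. All terms in $\sum F_n\Phi_1(\sqrt n)=0$ are
therefore nonnegative, and $F_n=0$ unless $n$ is a positive square. But $\Phi_k$
vanishes at every positive integer except $k$, and $\Phi_k(k)\neq0$. So the
relation for $\Phi_k$ reduces to $F_{k^2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Put $w=1/(1-z)$. The region $\mathscr R_M$ becomes
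$\{|w|-|w-1|\geq1/M\}$. It lies in the sector $\Re w\geq|w|/M$, and it contains
the ray $w=1+re^{i\theta}$ with $\cos\theta=1/M$. For $F=f-Q$ we have
$$|F(z)|\leq\frac{4}{1-|z|^2}=\frac{4|w|^2}{2\Re w-1},$$
so (\ref{PL}) applies to $G=F/w^2$ with $B=4$. If (\ref{old}) holds, then the
ray just mentioned gives $\gamma(F)\geq MC_2$. Conversely, if
$\gamma(F)\geq c>0$, then (\ref{PL}) with $\theta=0$ gives
\begin{equation}\label{global}
|F(z)|\leq\frac{4\,|E_c(z)|}{(1-|z|)^2},\qquad z\in\D .
\end{equation}
(For $\Re w<1$ this is trivial, since $|E_c|>1$ there.) On $\mathscr R_M$ the
right side is at most $4M^2|w|^2e^{c-c|w|/M}$. So (\ref{old}) holds for every
$C_2<c/M$, with $C_1$ independent of $f$.

(c) We count volumes, as in the data-rate bounds of control theory \cite{NE}.
Suppose that the inclusion in (\ref{goal}) holds for some $N$ and $C$. For any
$D>0$,
$$\mu I^N+DH_NI^N\subset\{\pm1\}^N+(C+D)H_NI^N .$$
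The right side has volume at most $4^N(C+D)^N$. By the zonotope volume formula
and the Cauchy-Binet identity, the left side has volume at least
$2^N\det(D^2H_NH_N^T+\mu^2\,\mathrm{Id})^{1/2}$. Therefore
\begin{equation}\label{det}
\det(H_N^TH_N+\eta\,\mathrm{Id})^{1/(2N)}\leq2\,(1+C/D),\qquad\eta:=\mu^2/D^2 .
\end{equation}
Let $G_N$ be the Gram matrix of $H,zH,\dots,z^{N-1}H$. The distance of each of
these vectors from the span of the later ones is at least $e^{m(H)}$, so
$\det G_N\geq e^{2Nm(H)}$. The matrix $\Delta_N:=G_N-H_N^TH_N$ is the Gram
matrix of the tails. It is positive semidefinite, and
$$\tr\Delta_N=\sum_{k\geq1}\min\{k,N\}\,h_k^2=o(N).$$
By concavity of $\log\det$,
$$\log\det(H_N^TH_N+\eta\,\mathrm{Id})\geq\log\det G_N-\eta^{-1}\tr\Delta_N .$$
If $C$ is independent of $N$, we let $N\to\infty$ and then $D\to\infty$ in
(\ref{det}), and obtain $m(H)\leq\log2$.

(b) The value of $c(0)$ is given by Theorem \ref{duel}, and the lower bound by
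Theorem \ref{main} with $H=E_c$. For the upper bounds, let $\mu>0$ and
$0<c<c(\mu)$.

Take $H=E_c$. By (\ref{global}) and Cauchy's estimates, the inclusion in
(\ref{goal}) holds with $C=O(N^2)$. We have $|E_c|^2=e^{c(1-\mathcal P)}$, where
$\mathcal P(z)=(1-|z|^2)/|1-z|^2$. Hence $G_N=e^c\,\mathrm{Id}$, and with
$r=1-1/N$,
$$\tr\Delta_N\leq2N\sum_{k\geq1}(1-r^{2k})h_k^2
\leq\frac{Ne^c}{\pi}\int_{-\pi}^\pi\min\{1,c\,\mathcal P(re^{i\theta})\}\,d\theta
=O(\sqrt N).$$
So the eigenvalues $x$ of $H_N^TH_N$ lie in $[0,e^c]$ and have sum
$Ne^c-O(\sqrt N)$. By concavity, each of them satisfies
$\log(x+\eta)\geq cxe^{-c}+(1-xe^{-c})\log\eta$. With $D=N^3$ this gives
$$\log\det(H_N^TH_N+\eta\,\mathrm{Id})\geq cN-O(\sqrt N\log N),$$
and (\ref{det}) yields $c\leq2\log2$.

Finally write $c=\tau^2/4$, so that $0<\tau<3$. Let $f=\mu/(1-z)$, choose $Q$
with $\gamma(f-Q)\geq c$, and put $X=\{n:q_n=-1\}$. Lemma \ref{orth} says that
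\begin{equation}\label{quad}
2\sum_{n\in X}\Phi(\sqrt n)=(1-\mu)\sum_{n\geq0}\Phi(\sqrt n).
\end{equation}
For $0<b\leq\tau/6$ we may take $\Phi(r)$ to be
$\Omega_b(r):=(\sin(br)/(br))^6$ or $r^2\Omega_b(r)$. With absolute constants,
$$\sum_{n\geq0}\Omega_b(\sqrt n)\asymp b^{-2},\qquad
\sum_{n\geq0}n\,\Omega_b(\sqrt n)=O(b^{-4}).$$
In particular $X$ is nonempty. Dividing the two instances of (\ref{quad}) with
$b=\tau/6$, we see that $n_0:=\min X$ is $O(\tau^{-2})$. Now take for $b$ a
small absolute multiple of $\tau$, so that $b\sqrt{n_0}\leq1$. Then (\ref{quad})
gives $2\sin^61\leq(1-\mu)\,O(\tau^{-2})$, which is the bound $c\leq A(1-\mu)$.
\end{proof}

\section{Remarks}

\subsection{Self-affine sets}\label{affine}

Let $T$ be a real $d\times d$ matrix with all eigenvalues in $\D$, and let $u$
be a cyclic vector for $T$. The attractor of the two maps $x\mapsto Tx\pm u$ is
$\{Q(T)u:Q\in\Q\}$. It is a null set if $|\det T|<1/2$. Hare and Sidorov
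\cite{HS} proved that it has nonempty interior if $|\det T|\geq2^{-1/d}$, and
asked whether a bound independent of $d$ is possible.

The answer is yes: \emph{if $|\det T|>\sqrt e/2=0.824\ldots$, then the attractor
contains a neighbourhood of the origin.} Indeed,
$H(z)=\det(\mathrm{Id}-zT^{-1})$ has $m(H)=-\log|\det T|<\kappa(\mu)$ for some
$\mu>0$, and $H(T)=0$ by the Cayley-Hamilton theorem. By Theorem \ref{main}, the
attractor contains $f(T)u$ for all $f\in\A_\mu$. This improves the bound of
\cite{HS} for every $d\geq4$.

\subsection{The threshold is not $\log2$}

Theorem \ref{sharp}(c) suggests that $m(H)<\log2$ might be sufficient in
Theorem \ref{main}, at least for small $\mu$. This is false even for $f\equiv0$.
Let $H(z)=1-z/2+2z^2$, so that $m(H)=\log2$, and suppose that $Q=HV$ where $V$
has bounded coefficients $v_n$. Then
$$2v_n=\sum_{k\geq0}g_k\,q_{n+2+k},\qquad\mbox{where}\quad
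\sum_{k\geq0}g_kx^k=\frac1{1-x/4+x^2/2}.$$
Direct calculation gives $\sum_{k\leq8}|g_k|<2.371$ and
$|g_9|+\frac12|g_8|<0.045$. Since $g_{k+9}=g_9g_k-\frac12g_8g_{k-1}$, with
$g_{-1}=0$, it follows that $\sum|g_k|<2.371/0.955<2.49$. Thus $|v_n|<1.245$ for
all $n$.

We may assume $v_0=q_0=1$. Then $v_1=\frac12\pm1$ must equal $-\frac12$, and
$v_2=-\frac94\pm1$ has modulus at least $1.25$, a contradiction. The
inequalities persist when the leading coefficient $2$ is decreased slightly, and
then $m(H)<\log2$.

\subsection{Open questions}\label{open}

The best possible threshold in Theorem \ref{main} has order $1-\mu$, and at
$\mu=0$ it lies in $[\log2-\frac12,\ \log2)$. Its exact value remains open, as
does that of $c(\mu)$ for $\mu>0$.

The construction in \cite{G}, which is tailored to the point $z=1$, gives
$c(\mu)\geq\pi^2/(4\sigma)$ for every positive integer $\sigma$ with
$\cosh(\pi/\sqrt\sigma)\leq2-\mu$. For most $\mu$ this is numerically better
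than the general bound $2\kappa(\mu)$. For small positive $\mu$ we thus know
that
$$\frac{\pi^2}{24}\leq c(\mu)\leq2\log2<\frac{\pi^2}4=c(0).$$
We do not know whether $c(\mu)\to2\log2$ as $\mu\to0^+$.

\end{document}
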